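\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\del}{\partial}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cD}{{\cal D}}
\newcommand{\eps}{\epsilon}
\newcommand{\nn}{\nonumber}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Nonlinear gravity on 2D fuzzy (Anti-)de Sitter branes\\ in matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the nonlinear gravitational field equations on two-dimensional branes in the $SO(2,1)$ Yang--Mills matrix model with a cubic term. The known result, a linearized Henneaux--Teitelboim equation, is recovered at first order. For dust the Henneaux--Teitelboim equation is shown to hold exactly in the semi-classical limit, at arbitrarily large curvature, provided that no free bending wave is present initially. Conversely, each of its simply connected dust solutions is realized by a brane, and the local embedding is given explicitly. In a second part we drop the semi-classical limit as well. We construct exact operator solutions which describe waves of arbitrary profile on the fuzzy hyperboloid, and branes curved by a self-interacting scalar field.
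\end{abstract}

\tableofcontents

\section{Introduction}

Yang--Mills matrix models such as the IKKT model \cite{IKKT} have no metric among their variables. Space-time arises as a brane solution, and its geometry reacts to matter through the matrix equations \cite{St08}. If the brane has extrinsic curvature, this reaction involves the energy-momentum tensor without derivatives \cite{St12a}, so that gravity may result from the classical action alone. A particularly clean example was found by Jurman and Steinacker \cite{JS}. They perturbed the fuzzy $AdS^2$ solution \cite{HoLi} of a three-matrix model and obtained, up to a derivative term, the linearization of the Henneaux--Teitelboim (HT) equation \cite{BHT}
\begin{equation}
 \Ric-\Lambda=8\pi G_N\,T .
 \label{HT}
\end{equation}
Here $\Ric$ is the Ricci scalar and $T$ the trace of the energy-momentum tensor. Their derivation is semi-classical, and it requires the curvature due to matter to be small compared with $\Lambda$. Whether \eqref{HT} survives in strong fields was left open.

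To our knowledge, later work on this model concerns the vacuum, or fields on a fixed background, see e.g.\ \cite{PS}. Stern identified the semi-classical vacuum equations with those of a string in a constant three-form flux, and solved them with rotational symmetry \cite{Stern1,Stern2}. At the matrix level that symmetry leads to recursion relations \cite{AH,CLS,QWS}. In higher dimensions, nonlinear curvature formulae were obtained for a special class of geometries \cite{St12b}, and modified Einstein equations follow from the one-loop action \cite{KS}, which is a different mechanism.

In the first part of this paper we remove the linearization. For a general class of matter actions, we show that the semi-classical matrix equations are equivalent to an intrinsic system, \eqref{rho-eq}, \eqref{q-eq} and \eqref{gravity} below. It consists of the HT equation with explicit quadratic corrections, coupled to a tensor which describes the bending waves of the brane. For dust the corrections vanish identically if this tensor vanishes at one time. The matrix model therefore contains the full nonlinear HT theory of dust, including collapse to a curvature singularity, as a sector preserved by the time evolution.

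In a second part we work at finite noncommutativity. We write the curvature equation as an operator identity, and find two families of exact solutions for which its quadratic term vanishes. One family depends on an arbitrary function. The other describes the back-reaction of a scalar matrix with a potential.

Equation \eqref{HT} is not exact for general matter or general initial data; in those cases it is replaced by \eqref{gravity}. At finite noncommutativity we do not obtain the general solution. Fermions and loop corrections are not considered.

\section{Matrix model and brane geometry}

\subsection{The action}

We treat both signs of the curvature together. Let $\eps=\pm1$, let $\eta_{ab}=\eps\,{\rm diag}(1,1,-1)$, and let $f_{abc}$ be totally antisymmetric with $f_{123}=\eps$. Our branes have signature $(-,+)$ and a unit normal with $n\cdot n=\eps$. Thus $\eps=-1$ corresponds to $AdS^2$ and $\eps=+1$ to $dS^2$. For ordinary vectors and for triples of matrices we write
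\begin{equation}
 (v\times w)_a=f_{abc}v^bw^c,\qquad (Y\wedge Z)_a=-if_{abc}[Y^b,Z^c] .
\end{equation}
The product $Y\wedge Z$ is symmetric, and $\Tr\,X\cdot(Y\wedge Z)$ is symmetric in all three arguments. In terms of
\begin{equation}
 N=\tfrac12X\wedge X,\qquad F=N-\kappa X ,
 \label{NF}
\end{equation}
the model of \cite{JS} with cubic coupling $g_3=4\eps\kappa/3$, $\kappa>0$, reads\footnote{$S_0$ is the same functional for both values of $\eps$, which only determines the time direction seen by matter. In \cite{JS} the sign of $S_0$ is also reversed for $dS^2$. This amounts to $\tau\to-\tau$ in the field equations below.}
\begin{align}
 S_0&=-\frac{2\pi}{g_{YM}^2}\Tr\Big([X^a,X^b][X_a,X_b]+ig_3f_{abc}[X^a,X^b]X^c\Big)\nn\\
 &=-\frac{4\pi\eps}{g_{YM}^2}\Tr\Big(N\cdot N-\frac{4\kappa}{3}N\cdot X\Big).
\end{align}
Only localized variations are needed, so that the divergence of $S_0$ on non-compact branes is harmless. We add a matter action $S_M$, and define its current by $\delta S_M=8\pi g_{YM}^{-2}\Tr\,\delta X\cdot J$. Since $\delta N=X\wedge\delta X$, the equations of motion are
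\begin{equation}
 X\wedge F=\eps J .
 \label{eom}
\end{equation}
The fuzzy hyperboloid is the vacuum solution with $F=0$.

\subsection{Semi-classical limit}

In the semi-classical limit the matrices become an immersion $x$ of a connected symplectic surface $(\cM,\omega)$ into $\mathbb R^3$, with $[\,,\,]\sim i\{\,,\,\}$ and $2\pi\Tr\sim\int\omega$. We consider regions where the induced metric $g_{\mu\nu}=\del_\mu x\cdot\del_\nu x$ is Lorentzian, and denote its area form by $dA$. It is used for indices and covariant derivatives unless stated otherwise. The normal $n$ is oriented along $\del_1x\times\del_2x$ in coordinates where $\omega$ is positive. Choosing a reference length $R$, we encode the Poisson structure in a scalar field $\rho>0$:
\begin{equation}
 \omega=\frac{dA}{\kappa R\rho},\qquad N\sim\kappa R\rho\,n .
 \label{rho-def}
\end{equation}
The action becomes
\begin{equation}
 S_0\sim-\tau\int dA\Big(\frac\rho2-\frac{2\eps}{3R}\,n\cdot x\Big),\qquad \tau=\frac{4\kappa R}{g_{YM}^2} .
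 \label{S0}
\end{equation}
The extrinsic curvature $K_{\mu\nu}=\del_\mu n\cdot\del_\nu x$ obeys the Gauss--Codazzi equations
\begin{equation}
 \Ric[g]=2\eps\det K,\qquad \nabla_\mu K_{\nu\lambda}=\nabla_\nu K_{\mu\lambda} .
 \label{GC}
\end{equation}
Traces and determinants always refer to mixed components. The hyperboloid $x=Rn$ has $\rho=1$, $K=g/R$, and Ricci scalar
\begin{equation}
 \Lambda=\frac{2\eps}{R^2} .
\end{equation}

For the matter we allow any local, reparametrization invariant action $S_M[g,\rho,\psi]$. This includes the coupling to the effective metric assumed in \cite{JS}. It also includes actions for scalar matrices $\Phi\sim\phi$ built from
\begin{equation}
 [X^a,\Phi][X_a,\Phi]\sim(\kappa R\rho)^2(\del\phi)^2,\qquad
 \tfrac12[X^a,X^b][X_a,X_b]\sim(\kappa R\rho)^2 .
 \label{dictionary}
\end{equation}
When the matter equations hold, we write
\begin{equation}
 \delta S_M=\int dA\Big(\tfrac12\cT^{\mu\nu}\delta g_{\mu\nu}+\cO\,\delta\rho\Big),
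\end{equation}
and reparametrization invariance implies
\begin{equation}
 \nabla_\mu\cT^{\mu\nu}=\cO\,\nabla^\nu\rho .
 \label{noether}
\end{equation}

\section{Nonlinear field equations}

\subsection{The Poisson structure}

We vary the immersion at fixed $\omega$, with $\delta x=v^\mu\del_\mu x+\zeta n$. Then
\begin{equation}
 \tfrac12\delta g_{\mu\nu}=\nabla_{(\mu}v_{\nu)}+\zeta K_{\mu\nu},\qquad
 \delta\rho=\tfrac12\rho\,g^{\mu\nu}\delta g_{\mu\nu},\qquad
 \delta\!\int\! dA\,n\cdot x=3\eps\!\int\! dA\,\zeta ,
\end{equation}
so that
\begin{align}
 \delta(S_0+S_M)&=-\int dA\Big(A^{\mu\nu}(\nabla_\mu v_\nu+\zeta K_{\mu\nu})-\frac{2\tau}{R}\zeta\Big),\nn\\
 A^{\mu\nu}&:=\rho(\tau-\cO)g^{\mu\nu}-\cT^{\mu\nu} .
 \label{A-def}
\end{align}
The tangential and normal equations of motion are therefore
\begin{equation}
 \nabla_\mu A^{\mu\nu}=0,\qquad A^{\mu\nu}K_{\mu\nu}=\frac{2\tau}{R} .
 \label{brane-eq}
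\end{equation}
They have the standard form for a brane under constant normal pressure \cite{Carter}. As in \cite{St08b}, the conservation law governs the Poisson structure. In the present case it can be integrated, because \eqref{noether} gives
\begin{equation}
 \nabla_\mu A^{\mu\nu}=\frac1{2\rho}\nabla^\nu\big(\rho^2(\tau-2\cO)\big) .
\end{equation}
Hence $\rho^2(\tau-2\cO)$ is constant. We consider solutions for which this constant is positive, which is automatic if $\cO$ vanishes at a single point, for instance outside the matter. Under a change $R\to bR$ of the reference length we have $(\rho,\tau,\cO)\to(\rho/b,b\tau,b\cO)$. There is thus a unique $R$ for which
\begin{equation}
 \rho^2(\tau-2\cO)=\tau ,
 \label{rho-eq}
\end{equation}
and we make this choice from now on. In this way $\Lambda$ arises as an integration constant. Without matter, \eqref{rho-eq} is the familiar passage from the Schild action to the Nambu--Goto action \cite{Schild}.

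Equation \eqref{rho-eq} says that $\cO=V'(\rho)$, where $V=\tau(\rho-1)^2/(2\rho)$. Inserting it in \eqref{A-def} yields
\begin{equation}
 A^{\mu\nu}=\tau g^{\mu\nu}-\Theta^{\mu\nu},\qquad
 \Theta^{\mu\nu}:=\cT^{\mu\nu}-V(\rho)\,g^{\mu\nu} .
 \label{Theta}
\end{equation}
The tensor $\Theta$ is conserved by \eqref{noether}. It is the energy-momentum tensor of matter including the energy stored in the Poisson structure. If $\cO=0$, then $\rho=1$ and $\Theta=\cT$.

\subsection{Curvature and bending waves}

For symmetric tensors we set $\hat Y_{\mu\nu}=g_{\mu\nu}\tr Y-Y_{\mu\nu}$ and $Y\cdot Z=Y^{\mu\nu}Z_{\mu\nu}$. In two dimensions
\begin{equation}
 \tr\hat Y=\tr Y,\qquad Y\cdot\hat Y=2\det Y,\qquad
 \det(\hat Y+Z)=\det Y+Y\cdot Z+\det Z .
 \label{identities}
\end{equation}
Moreover, the Codazzi equation is equivalent to its trace. Therefore $\hat Y$ satisfies it if and only if $Y$ is conserved. In particular, $\hat\Theta$ satisfies the Codazzi equation. This suggests defining a \emph{bending tensor} $q_{\mu\nu}$ by
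\begin{equation}
 K_{\mu\nu}=\frac1R\Big(g_{\mu\nu}+\frac{\hat\Theta_{\mu\nu}+q_{\mu\nu}}{\tau}\Big) .
 \label{K-split}
\end{equation}
The terms linear in $\tr\Theta$ then cancel in the normal equation, since
\begin{equation}
 R\,A\cdot K=2\tau+\frac1\tau\big(A\cdot q-2\det\Theta\big) .
\end{equation}
The Codazzi equation and the normal equation are thus equivalent to
\begin{equation}
 \nabla_\mu q_{\nu\lambda}=\nabla_\nu q_{\mu\lambda},\qquad
 (\tau g^{\mu\nu}-\Theta^{\mu\nu})\,q_{\mu\nu}=2\det\Theta .
 \label{q-eq}
\end{equation}
If $A^{\mu\nu}$ is Lorentzian, this is a hyperbolic system for the two independent components of $q$, as shown in the appendix. The only source of $q$ is $\det\Theta$.

Using \eqref{identities}, the Gauss equation becomes
\begin{equation}
 \Ric[g]=\Lambda\Big(1+\frac{\tr\Theta+\tr q}{\tau}+\frac{\det\Theta+\Theta\cdot q+\det q}{\tau^2}\Big).
\end{equation}
We eliminate $\tr q=(2\det\Theta+\Theta\cdot q)/\tau$ by means of \eqref{q-eq}, and arrive at
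\begin{align}
 \Ric[g]-\Lambda&=8\pi G_N\Big(\tr\Theta+\frac{3\det\Theta+2\,\Theta\cdot q+\det q}{\tau}\Big),
 \label{gravity}\\
 8\pi G_N&=\frac\Lambda\tau=\frac{\eps\,g_{YM}^2}{2\kappa R^3} .
 \label{Newton}
\end{align}
No expansion has been made. The appearance of $\det\Theta$ through the Gauss equation is analogous to that of the $T\bar T$ operator in holography \cite{KLM}.

All these steps can be reversed. Suppose that $(g,\rho,\psi,q)$ satisfy the matter equations, \eqref{rho-eq}, \eqref{q-eq} and \eqref{gravity} on a simply connected surface. Then $\Theta$ is conserved, and the tensor $K$ defined by \eqref{K-split} satisfies \eqref{GC}. By the fundamental theorem of surface theory \cite{Eisenhart}, such a pair $(g,K)$ is induced by an immersion into $(\mathbb R^3,\eta)$, which is unique up to an isometry. Replacing $x$ by $-x$ if necessary gives the normal the required orientation. With $\omega$ defined by \eqref{rho-def}, both equations \eqref{brane-eq} hold.

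We have thus established the following. \emph{On a simply connected surface, the semi-classical solutions of the matrix model with integration constant $R$, taken modulo rigid motions, are in one-to-one correspondence with the solutions of the matter equations together with \eqref{rho-eq}, \eqref{q-eq} and \eqref{gravity}.}

\subsection{Effective metric and linearized limit}
\label{sec:G}

In \cite{JS}, matter is coupled to the effective metric $G_{\mu\nu}=\rho^{-2}g_{\mu\nu}$. We have dropped a constant factor here, which equals one for $g_{YM}=\kappa R$. Let $T^\mu{}_\nu$ be the energy-momentum tensor with respect to $G$, and let $T$ be its trace. From $\delta G=\rho^{-2}\delta g-2G\,\delta\rho/\rho$ we get $\cT^\mu{}_\nu=\rho^{-2}T^\mu{}_\nu$ and $\cO=-\rho^{-3}T$, and \eqref{noether} is the conservation law for $T^\mu{}_\nu$ in the metric $G$. Equations \eqref{rho-eq} and \eqref{Theta} become algebraic,
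\begin{equation}
 \rho^3-\rho=-\frac{2T}{\tau},\qquad
 \Theta^\mu{}_\nu=\rho^{-2}T^\mu{}_\nu-V(\rho)\,\delta^\mu_\nu .
 \label{cubic}
\end{equation}
The cubic equation has exactly one positive root for $T\le0$, and none for $T>\tau/\sqrt{27}$. The curvature of the effective metric is
\begin{equation}
 \Ric[G]=\rho^2\,\Ric[g]+2\,\Box_G\ln\rho ,
 \label{RicG}
\end{equation}
with $\Ric[g]$ given by \eqref{gravity}. This is the nonlinear form of the gravity equation of \cite{JS}.

Indeed, to first order in $T^\mu{}_\nu$ and $q$ we have $\rho=1-T/\tau$ and $\tr\Theta=T$, so that
\begin{equation}
 \delta\Ric[G]=-\frac\Lambda\tau\big(T+\eps R^2\,\Box T\big) .
 \label{linear}
\end{equation}
For $\eps=-1$ and $g_{YM}=\kappa R$, the right-hand side is $\frac{g_{YM}}{2R^2}(T-R^2\Box T)$. The result of \cite{JS} is $\frac{g_{YM}}{2R^2}(T+R^2\nabla_\mu\nabla_\nu\tilde T^{\mu\nu})$, where their tensor $\tilde T$ equals $T^{\mu\nu}-G^{\mu\nu}T$. The two agree because $T^{\mu\nu}$ is conserved.

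This also clarifies the derivative term. It comes entirely from the conformal factor, and it is small only if $T$ varies slowly on the scale $R$. Similarly, the coefficient $-\Lambda/\tau$ in \eqref{linear} is the sum of $\Lambda/\tau$ from the induced metric and $-2\Lambda/\tau$ from the conformal factor. Since $G=g$ outside the matter, the exterior field of a source is governed by \eqref{Newton}. For $\tau>0$, this Newton constant is positive on $dS^2$ and negative on $AdS^2$.

\subsection{Rotationally invariant branes}

For configurations invariant under rotations about the $x^3$ axis, $q$ can be eliminated for arbitrary matter. Write $g=\eps(w(l)^2d\vartheta^2-dl^2)$. Let $k_\parallel,k_\perp$ be the principal curvatures along and across the circles, and let $A_\parallel,A_\perp$ be the corresponding diagonal entries of $A^\mu{}_\nu=\tau\delta^\mu_\nu-\Theta^\mu{}_\nu$. The Codazzi equation and \eqref{brane-eq} give
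\begin{equation}
 (wk_\parallel)'=w'k_\perp,\qquad (wA_\perp)'=w'A_\parallel,\qquad
 A_\parallel k_\parallel+A_\perp k_\perp=\frac{2\tau}{R} .
\end{equation}
It follows that $(w^2A_\perp k_\parallel)'=\tau(w^2)'/R$. Hence $A_\perp k_\parallel=\tau Z/R$, where $Z=1+C/w^2$ with a constant $C$. Wherever $A_\perp\neq0$, we obtain the closed formula
\begin{equation}
 \Ric[g]=\Lambda\,\frac{\tau^2Z\,(2A_\perp-ZA_\parallel)}{A_\perp^3} .
 \label{symmetric}
\end{equation}
In vacuum it reduces to $\Lambda(1-C^2/w^4)$, and for $\eps=1$ one recovers the cosmologies of \cite{Stern2}. In particular, the corrections to the HT equation in \eqref{gravity} do not vanish in general.

\section{Exact Henneaux--Teitelboim gravity}

\subsection{Dust}

Now consider pressureless matter. It is described by two further matrices $\Phi\sim\phi$ and $L\sim\ell$, with the polynomial action
\begin{align}
 S_M&=-\pi\,\Tr\,L\Big([X^a,\Phi][X_a,\Phi]+\tfrac12[X^a,X^b][X_a,X_b]\Big)\nn\\
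 &\sim-\frac12\int dA\;E\,\big((\del\phi)^2+1\big),\qquad E=\kappa R\rho\,\ell .
\end{align}
The second line is the usual dust action \cite{BK}. Its field equations state that $u_\mu=-\del_\mu\phi$ is a unit timelike vector and that $\nabla_\mu(Eu^\mu)=0$. We take $E\ge0$. Since $\cO$ is proportional to the constraint $(\del\phi)^2+1=0$, we have $\rho=1$. The metrics $G$ and $g$ therefore coincide on all solutions, and
\begin{equation}
 \Theta^{\mu\nu}=E\,u^\mu u^\nu,\qquad \det\Theta=0 .
\end{equation}
The system \eqref{q-eq} is now homogeneous. It is solved by $q=0$, in which case \eqref{gravity} becomes
\begin{equation}
 \Ric-\Lambda=8\pi G_N\,\tr\Theta=-8\pi G_N\,E .
 \label{HT-dust}
\end{equation}
Moreover, $A^{\mu\nu}={\rm diag}(-\tau-E,\tau)$ in the rest frame of the dust. Bending waves thus travel with speed $\sqrt{\tau/(\tau+E)}\le1$, and every spacelike curve is non-characteristic. By the uniqueness result in the appendix, $q$ vanishes in the domain of dependence of any spacelike curve on which it vanishes.

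Combining this with the correspondence of the previous section, we conclude:
\begin{itemize}
\item \emph{If the bending tensor of a brane with dust vanishes on a spacelike curve, then the HT equation \eqref{HT-dust} holds exactly in the domain of dependence of that curve.}
\item \emph{Every simply connected dust solution of HT gravity, with $\Lambda=2\eps/R^2$ and $G_N$ given by \eqref{Newton}, is a semi-classical solution of the matrix model. The brane with $q=0$ is unique up to rigid motions.}
\end{itemize}
Neither statement requires a symmetry or a bound on the density.

\subsection{Explicit embedding}

These branes can be written down in closed form. Locally we choose comoving coordinates with $t=\phi$, so that
\begin{equation}
 g=-dt^2+a(t,y)^2dy^2,\qquad E=\frac{\tau\,m(y)}{a} ,
\end{equation}
where the second equation solves the conservation law. Since $\Ric=2\del_t^2a/a$, equation \eqref{HT-dust} is the linear equation $R^2\del_t^2a=\eps(a-m)$. Its general solution is
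\begin{equation}
 a=m(y)+\alpha(y)\,{\rm cs}(t/R)+\beta(y)\,{\rm sn}(t/R) ,
\end{equation}
where $({\rm cs},{\rm sn})$ stands for $(\cosh,\sinh)$ if $\eps=1$, and for $(\cos,\sin)$ if $\eps=-1$.

Given $m$, $\alpha$ and $\beta$, we define a frame $e_0,e_1,e_2$ and a curve $c(y)$ in $\mathbb R^3$ by
\begin{equation}
 Re_0'=\beta e_2,\qquad Re_1'=\alpha e_2,\qquad Re_2'=\beta e_0-\eps\alpha e_1,\qquad c'=m\,e_2 .
\end{equation}
These linear equations preserve the relations $e_A\cdot e_B={\rm diag}(-1,\eps,1)_{AB}$, which we impose initially. The brane is then
\begin{equation}
 x(t,y)=c(y)+R\,n(t,y),\qquad n={\rm cs}(t/R)\,e_1+{\rm sn}(t/R)\,e_0 .
 \label{tube}
\end{equation}
Indeed, $\del_tx=R\,\del_tn$ is a unit timelike vector, $\del_yx=a\,e_2$, and $R\,\del_yn=(a-m)e_2$. This reproduces $g$, and gives $RK^\mu{}_\nu={\rm diag}(1,1-E/\tau)$, which is \eqref{K-split} with $q=0$. The symplectic form is $\omega=a\,dt\wedge dy/(\kappa R)$, up to orientation.

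Thus the brane is a tube of radius $R$ around the curve $c$. The hyperboloid is the case where $c$ is a point. Dust stretches this point into a curve, and the rest mass $\int Ea\,dy$ equals $\tau$ times its length. For $m>0$ the curvature $\Lambda(1-m/a)$ diverges as $a\to0$. For example, $\eps=m=1$, $\beta=0$ and $-1<\alpha<0$ give a universe which expands and recollapses in finite proper time. Dust collapse in the theory \eqref{HT} was studied intrinsically in \cite{MR}; here it is obtained from the matrix action.

\subsection{Other types of matter}

The mechanism also works for a fluid coupled to $G$ as in section \ref{sec:G}, if its equation of state is suitably chosen. Let its density and pressure be
\begin{equation}
 E_G=\tau z^2(z-1),\qquad p_G=\tfrac12\tau z(z-1)^2,\qquad z\ge1 .
\end{equation}
This fluid is causal, with $0\le dp_G/dE_G<\frac12$, and $p_G\approx E_G^2/2\tau$ at low density. Its trace is $T=-\frac12\tau(z^3-z)$, so that \eqref{cubic} gives $\rho=z$ and $\rho^{-2}p_G=V$. Hence $\Theta$ is the energy-momentum tensor of dust, with density $E=\tau(z-1)(3z-1)/2z$. This is a bijection from $z\ge1$ onto $E\ge0$. Every tube \eqref{tube} is therefore also an exact solution for this fluid, with effective metric $G=z^{-2}g$ and $\omega=dA/(\kappa Rz)$.

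More generally, suppose that the matter satisfies a trace relation
\begin{equation}
 (\lambda-1)\,\tau\,\tr\Theta=2\lambda\det\Theta
 \label{trace-rel}
\end{equation}
with a constant $\lambda$. Such relations characterize $T\bar T$-deformed conformal matter \cite{CNST}. By \eqref{identities}, $q=(\lambda-1)\hat\Theta$ solves \eqref{q-eq}. The Gauss equation gives $\Ric[g]=\Lambda\det(g+\lambda\hat\Theta/\tau)$, that is
\begin{equation}
 \Ric[g]-\Lambda=\frac{\lambda(\lambda+1)}2\,\frac\Lambda\tau\,\tr\Theta .
\end{equation}
This is again exactly the HT equation. Where $A^{\mu\nu}$ is Lorentzian, the appendix applies to $q-(\lambda-1)\hat\Theta$, so that this sector is also preserved by the evolution.

Dust corresponds to $\lambda=1$, and conformal matter to $\lambda=0$. The value $\lambda=-1$ is realized by adding spacelike matrices $\Phi^i$ to the Yang--Mills term, as in the IKKT model. To see this, let $\tilde g_{\mu\nu}=g_{\mu\nu}+\del_\mu\phi^i\del_\nu\phi^i$ and $\cD=\det(g^{-1}\tilde g)$. The first term of \eqref{S0} is then multiplied by $\cD$. Equation \eqref{rho-eq} gives $\rho^2\cD=1$, and $A^{\mu\nu}=\tau\rho\cD\,(\tilde g^{-1})^{\mu\nu}$. Hence $\det A=\tau^2$, which is \eqref{trace-rel} with $\lambda=-1$. This case is closely related to the string model of Lund and Regge \cite{LR}.

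Among barotropic fluids there are no further examples in which $K$ is determined by the local state of the fluid. Let $\Theta$ have density $E$ and pressure $p(E)\neq-E$, with $p(0)=0$. Suppose that for all flows $K=b_0(E)g+b_1(E)\hat\Theta$, with $K\to g/R$ as $E\to0$. The Codazzi equation then reads $(b_0'g^{\mu\nu}+b_1'\Theta^{\mu\nu})\del_\mu E=0$. At a given point both components of $\del_\mu E$ can be chosen freely, one directly and the other through the expansion of the flow. Hence $b_0$ and $b_1$ are constant, and $b_0=1/R$. Writing $b_1=\lambda/(\tau R)$, the normal equation in \eqref{brane-eq} becomes \eqref{trace-rel}.

\section{Beyond the semi-classical limit}

\subsection{Operator form of the curvature equation}

We return to the matrix equations \eqref{eom}. Inserting $N=\kappa X+F$ into $N\wedge N$ gives the exact relation
\begin{equation}
 \tfrac12N\wedge N-\kappa^2N=\eps\kappa\,J+\tfrac12F\wedge F .
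 \label{operator}
\end{equation}
The brackets of the normal vector measure the curvature, cf.\ \cite{AHH}. Indeed, \eqref{rho-def} and \eqref{GC} imply that the normal component of the left-hand side tends to $\kappa^2(\rho^2\Ric[g]/\Lambda-1)N$. Thus \eqref{operator} is a matrix version of the gravity equation.

On the tubes \eqref{tube} we have $F\sim\kappa(Rn-x)=-\kappa c(y)$. The components of $F$ then Poisson-commute, and \eqref{operator} reduces to \eqref{HT-dust}. This suggests looking for operator solutions with
\begin{equation}
 [F^a,F^b]=0 ,
 \label{commuting}
\end{equation}
for which the right-hand side of \eqref{operator} is just the matter current. We now construct two such families.

\subsection{Waves on the fuzzy hyperboloid}

For real functions $v(\vartheta)$ and $b(\vartheta)$ on the circle, consider the symmetric operators
\begin{equation}
 D(v,b)=i\big(v\,\del_\vartheta+\tfrac12v'\big)+b
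\end{equation}
on $C^\infty(S^1)\subset L^2(S^1)$. They satisfy
\begin{equation}
 -i[D(v,b),D(\tilde v,\tilde b)]=D(v\tilde v'-\tilde vv',\;v\tilde b'-\tilde vb') .
\end{equation}
For vector-valued arguments this gives
\begin{equation}
 D(v,b)\wedge D(\tilde v,\tilde b)=D(v\times\tilde v'+\tilde v\times v',\;v\times\tilde b'+\tilde v\times b') .
 \label{Dwedge}
\end{equation}
The null vector $B^a=(\cos\vartheta,-\sin\vartheta,1)$ obeys $B\times B'=B$, and hence $B\times B''=B'$. Therefore $\bar X=\kappa D(B,sB')$ satisfies $\frac12\bar X\wedge\bar X=\kappa\bar X$, and one finds $\bar X\cdot\bar X=\eps\kappa^2(s^2+\frac14)$. For $s>0$ this is the fuzzy hyperboloid in the principal series, as used in \cite{JS}.

Now let $h(\vartheta)$ be any smooth real function without Fourier modes $0$ and $\pm1$. Then $hB$ has a periodic primitive, and we set
\begin{equation}
 X=\bar X+c(\vartheta),\qquad c'=hB .
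 \label{wave}
\end{equation}
Since $B\times c'=0$, equation \eqref{Dwedge} gives
\begin{equation}
 N=\kappa\bar X,\qquad F=-\kappa\,c(\vartheta),\qquad X\wedge F=-\kappa^2B\times c'=0 .
\end{equation}
Thus \eqref{wave} solves the vacuum equations and satisfies \eqref{commuting}, for every $\kappa$ and every amplitude of $h$. Each $X^a$ is a bounded perturbation of $\bar X^a$, and is therefore essentially self-adjoint.

Massless matter can be added freely. For arbitrary functions $\Phi^i=\phi^i(\vartheta)$ we have $[\Phi^i,\Phi^j]=0$ and $[\Phi^i,[\Phi^i,X^a]]=0$. Also $[X_a,[X^a,\Phi^i]]=-\kappa^2B\cdot(B\,\del_\vartheta\phi^i)'=0$, because $B\cdot B=B\cdot B'=0$. All equations of the enlarged Yang--Mills model are then satisfied.

Different profiles $h$ are not gauge equivalent. Suppose that a unitary $U$ preserving $C^\infty(S^1)$ maps one solution \eqref{wave} to a translate of another with the same $s$. Then $U$ commutes with $\bar X=N/\kappa$. The operator $\bar X^3=i\kappa\del_\vartheta$ has simple spectrum, so that $U$ is diagonal in the Fourier basis. The operators $\bar X^1\pm i\bar X^2$ connect all neighboring Fourier modes with nonzero coefficients, so that $U$ is a phase. The two profiles therefore coincide. Since the Lorentz group has only three parameters, the space of solutions modulo symmetries is infinite-dimensional.

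In the semi-classical limit $x=\kappa(yB+sB')+c$, where $y$ is the symbol of $i\del_\vartheta$ and $R=\kappa s$. Using $Rn=x-c$ and $B\cdot B''=-\eps$, one finds for the vacuum solution $q=\eps\tau R\,h\,d\vartheta^2$. These branes carry a bending wave moving in one direction. They are ruled by null lines, and belong to the class of $B$-scrolls \cite{Graves}. Equation \eqref{wave} quantizes them without any correction.

\subsection{Back-reaction of a scalar field}

Finally we consider a scalar matrix with a potential $W$,
\begin{equation}
 S_M=-\frac{4\pi}{g_{YM}^2}\Tr\Big([X^a,\Phi][X_a,\Phi]+2W(\Phi)\Big) .
\end{equation}
The coupled equations are
\begin{equation}
 X\wedge F=\eps\,[\Phi,[\Phi,X]],\qquad [X^a,[X_a,\Phi]]=W'(\Phi) .
 \label{scalar-eom}
\end{equation}
We use the shift ansatz known from the vacuum case \cite{AH,CLS}. On the span of orthonormal vectors $|j\rangle$, $j\in\mathbb Z$, let
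\begin{equation}
 X^3|j\rangle=\kappa j|j\rangle,\qquad X^+|j\rangle=\sqrt{r_j}\,|j+1\rangle,\qquad \Phi|j\rangle=\phi_j|j\rangle ,
\end{equation}
where $X^\pm=X^1\pm iX^2$ and $r_j>0$. Then $N^\pm=\kappa X^\pm$ and $N^3=-\frac12[X^+,X^-]$, so that
\begin{equation}
 F^1=F^2=0,\qquad F^3|j\rangle=\big(\tfrac12(r_j-r_{j-1})-\kappa^2j\big)|j\rangle .
\end{equation}
Hence \eqref{commuting} holds. The third components of $X\wedge F$ and $[\Phi,[\Phi,X]]$ both vanish, while $(X\wedge F)^+=[F^3,X^+]$. The equations \eqref{scalar-eom} therefore reduce exactly to
\begin{align}
 r_{j+1}-2r_j+r_{j-1}&=2\kappa^2+2\eps\,(\phi_{j+1}-\phi_j)^2 ,\label{rec1}\\
 r_j(\phi_{j+1}-\phi_j)-r_{j-1}(\phi_j-\phi_{j-1})&=-\eps\,W'(\phi_j) .\label{rec2}
\end{align}
The first equation is linear in the squared radius $r_j$, whatever the strength of the source.

For $\eps=+1$, choose any differentiable $W$, any $\phi_0$ and $\phi_1$, and any $r_{-1}=r_0>0$. The two equations determine the sequences in both directions as long as $r_j\ne0$. By \eqref{rec1} we have $r_j\ge r_0+\kappa^2j(j+1)>0$ at every step, so that the recursion never breaks down. \emph{For every potential there is thus a three-parameter family of exact fuzzy cosmologies, defined for all times.}

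For $\eps=-1$, choose any strictly increasing sequence with $\Sigma=\sum_j(\phi_{j+1}-\phi_j)^2<\infty$. Starting from $r_{-1}=r_0$, equation \eqref{rec1} gives $r_j\ge r_0+\kappa^2j(j+1)-2|j|\Sigma$, which is positive if $r_0$ is large enough. Equation \eqref{rec2} then prescribes $W'$ at the isolated points $\phi_j$. Any smooth interpolation on the interval spanned by these points yields an exact static solution.

These solutions have non-constant curvature in general. In the semi-classical limit, \eqref{dictionary} gives $S_M\sim-\frac\tau2\int dA\,(\rho(\del\phi)^2+\bar W/\rho)$ with $\bar W=2W/(\kappa R)^2$. From \eqref{A-def} and \eqref{rho-eq} we obtain
\begin{equation}
 \rho^2\big(1+(\del\phi)^2\big)=1+\bar W,\qquad A_\perp=\tau\rho,\qquad A_\parallel=\tau\rho\big(1+(\del\phi)^2\big) .
\end{equation}
The relation $N^\pm=\kappa X^\pm$ means that $k_\parallel=1/(R\rho)$, so that $C=0$ in \eqref{symmetric}. This gives the local law
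\begin{equation}
 \Ric[g]=\Lambda\,\frac{1-\big((\del\phi)^2\big)^2}{1+\bar W} .
\end{equation}
For weak fields it reduces to the HT equation, with $\tr\Theta=-\tau\bar W$.

\section{Conclusion}

We have obtained the complete semi-classical gravity theory on Lorentzian branes in the three-matrix model, for matter coupled through the metric and the Poisson density. The tangential equations can be integrated once, and they fix the Poisson structure in terms of the matter. The remaining equations are the HT equation with quadratic corrections, and a hyperbolic system for the bending waves. The linearized result of \cite{JS} is their first-order limit. For dust, and for matter obeying \eqref{trace-rel}, the nonlinear HT theory is an invariant sector. Emergent gravity in this model is therefore not confined to weak fields.

The dust solutions are tubes, on which the field strengths $F^a$ commute. Imposing the same condition on operators led to exact solutions at finite $\kappa$, with arbitrary wave profiles or with a back-reacting scalar field. It remains open whether the general dust tube has an exact operator counterpart. It would also be interesting to find an analog of the splitting \eqref{K-split} for higher-dimensional branes, where conservation laws and Codazzi equations are no longer equivalent.

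\section{Appendix: Uniqueness of the bending tensor}

Let $A^{\mu\nu}$ be smooth and of Lorentzian signature, and let $\chi_{\mu\nu}$ be a smooth symmetric tensor with
\begin{equation}
 \nabla_\mu\chi_{\nu\lambda}=\nabla_\nu\chi_{\mu\lambda},\qquad A^{\mu\nu}\chi_{\mu\nu}=0 .
 \label{homog}
\end{equation}
The difference of two solutions of \eqref{q-eq} with the same $g$ and $\Theta$ is of this type. Suppose that $\chi$ vanishes on an arc $\sigma$ which is transversal to both families of characteristic curves of $A$. We show that it vanishes on every compact triangle bounded by a segment of $\sigma$ and two characteristics.

Following the two characteristics through a point back to $\sigma$ defines coordinates $\xi^\pm$ on the triangle. In these coordinates $A^{++}=A^{--}=0$, and $\sigma$ is given by $\xi^+=\xi^-$. The trace condition in \eqref{homog} becomes $\chi_{+-}=0$. The two Codazzi equations then read
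\begin{align}
 \del_-\chi_{++}&=\Gamma^+_{+-}\chi_{++}-\Gamma^-_{++}\chi_{--} ,\nn\\
 \del_+\chi_{--}&=\Gamma^-_{+-}\chi_{--}-\Gamma^+_{--}\chi_{++} ,
\end{align}
where $\Gamma$ denotes the Christoffel symbols of $g$. This is a linear hyperbolic system in characteristic form. The source in \eqref{q-eq} only adds inhomogeneous terms to it.

Let $M(t)$ be the maximum of $|\chi_{++}|+|\chi_{--}|$ on the slice $|\xi^+-\xi^-|=t$ of the triangle. We integrate each equation along its characteristic, starting from $\sigma$. Since $\Gamma$ is bounded on the triangle, this gives
\begin{equation}
 M(t)\le{\rm const}\int_0^tM(t')\,dt' .
\end{equation}
Gr\"onwall's inequality implies $M=0$, as claimed. For dust the characteristics of $A$ are causal curves of $g$, so that these triangles cover the domain of dependence of any spacelike arc.

\end{document}
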